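\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tw}{Tw}

\title[The four growth rates of weak regular partitions]{A short proof of the classification of growth rates of weak regular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheats and Terry proved that, in a hereditary property of $k$-uniform hypergraphs, the number of parts needed for weak regularity has constant, polynomial, exponential, or tower growth. We give a short proof from classical facts. Below the tower range, the number of parts is governed by a single shatter function. The proof uses no removal lemma, and it includes a one-page proof of the tower lower bound.
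\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Sheats and Terry \cite{ST} on the size of weak regular partitions of $k$-uniform hypergraphs, which we call \emph{$k$-graphs}. Weak regularity goes back to Chung \cite{chung} and Haviland--Thomason \cite{HT}, and is defined in Section \ref{sec:defs}. In general it requires tower-many parts \cite{gowers}, but restricted classes can need far fewer. The following function measures this for a \emph{hereditary $k$-graph property}, that is, a class of finite $k$-graphs closed under isomorphism and under taking induced sub-$k$-graphs.

\begin{definition}
For a hereditary $k$-graph property $\calH$ and $0<\e\leq 1$, let $M_{\calH}(\e)$ be the least $M\geq 1$ such that every sufficiently large member of $\calH$ has an $\e$-regular partition with at most $M$ parts.
\end{definition}

For graphs, Alon, Fox, and Zhao \cite{AFZ} noticed a gap between polynomial and tower growth. Terry \cite{part2} classified the growth rates for graphs and, using bounds from \cite{part1} and \cite{GSW}, for $3$-graphs. The general case is due to Sheats and Terry. We write $\Tw(1)=1$, $\Tw(i+1)=2^{\Tw(i)}$, and $\Tw(x)=\Tw(\lceil x\rceil)$.

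\begin{theorem}[Sheats--Terry \cite{ST}]\label{thm:main}
For every $k\geq 3$ and every hereditary $k$-graph property $\calH$, there are constants $C_1,C_2>0$ such that one of the following statements is true for all sufficiently small $\e>0$.
\begin{enumerate}
\item (tower) $\Tw(\e^{-C_1})\leq M_{\calH}(\e)\leq \Tw(\e^{-C_2})$.
\item (exponential) $2^{\e^{-C_1}}\leq M_{\calH}(\e)\leq 2^{\e^{-C_2}}$.
\item (polynomial) $\e^{-C_1}\leq M_{\calH}(\e)\leq \e^{-C_2}$.
\item (constant) $M_{\calH}(\e)=C_1$.
\end{enumerate}
\end{theorem}

They also show that the four classes are determined by finite families of $k$-graphs. We recover this in Corollary \ref{cor:finite}.

The proof in \cite{ST} treats the three jumps separately. It relies on the induced hypergraph removal lemma \cite{RS}, on the partition theorems for bounded VC-dimension \cite{CS,FPS} and for bounded slicewise VC-dimension \cite{GSW}, and on three variants of the Fox--Lov\'asz construction \cite{FL}. It also needs an analysis of twin classes and a Ramsey-type argument. We use none of these. Apart from standard probability estimates, we quote only Erd\H{o}s's theorem on complete partite hypergraphs, the Sauer--Shelah lemma, and the Vapnik--Chervonenkis inequality.

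We consider the $k$-dimensional $0/1$ arrays all of whose blowups occur in $\calH$, and we let $\pi$ be their shatter function. If every two-dimensional matrix is among these arrays, then $M_{\calH}$ has tower growth. Otherwise,
\begin{equation}\label{eq:main}
\big(1-2k^k\e^{1/(k+1)}\big)\,\pi\big(\lfloor \e^{-1/(k+1)}\rfloor\big)\leq M_{\calH}(\e)\leq \pi\big(\lceil \e^{-3k(k+2)}\rceil\big)
\end{equation}
for all small $\e$. Cases (2)--(4) then follow at once from the familiar fact that a shatter function is exponential, polynomial, or eventually constant. The upper bound in \eqref{eq:main} is proved by sampling. All the lower bounds come from one short lemma about rounding densities to $0$ or $1$.

Several ideas are borrowed. Our class of arrays is a partite version of the class ${\bf B}_{\calH}$ of \cite{part2,ST}, and those papers also obtain lower bounds from blowups of vertices with distinct neighborhoods. The proof of Lemma \ref{lem:packing} is the uniform convergence argument of Livni and Mansour \cite{LM}; for related packing lemmas see Chernikov--Towsner \cite{CT} and Coregliano--Malliaris \cite{CM}. Turning a cover in the neighborhood metric into a partition follows Lov\'asz--Szegedy \cite{LS} and Fox--Pach--Suk \cite{FPS}. Forcing a partition to refine one code after another is Gowers's idea \cite{gowers}, streamlined by Moshkovitz and Shapira \cite{MS}. They superimpose all scales on one weighted graph, whereas we put the scales on disjoint vertex layers, so that they cannot interfere. Scales are kept apart by other means in \cite{CF,GSW}, but we do not know of an earlier source for the layered construction.

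\section{Preliminaries}\label{sec:defs}

This section fixes notation, states the quoted results, and introduces the arrays used in the proof. Throughout, $k\geq 3$ and $\calH$ is a hereditary $k$-graph property. We assume $\calH$ has arbitrarily large members, since otherwise $M_{\calH}$ is identically $1$.

\subsection{Weak hypergraph regularity}

Given a $k$-graph $H=(V,E)$, define the symmetric function $h:V^k\to\{0,1\}$ by setting $h(v_1,\ldots,v_k)=1$ exactly when $\{v_1,\ldots,v_k\}\in E$. A \emph{box} is a Cartesian product of subsets of $V$. The \emph{density} $d(B)$ of a nonempty box $B\subseteq V^k$ is the average of $h$ on $B$. The \emph{cells} of a partition $\calP$ of $V$ are the boxes whose factors are parts of $\calP$, with repetition allowed.

\begin{definition}
A nonempty box $B=X_1\times\cdots\times X_k$ is \emph{$\e$-regular} if $|d(B')-d(B)|\leq\e$ for every box $B'=X_1'\times\cdots\times X_k'\subseteq B$ with $|X_i'|\geq \e|X_i|$ for all $i$. A partition of $V$ is \emph{$\e$-regular} if its cells in $V^k$ that are not $\e$-regular have total size at most $\e|V|^k$.
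\end{definition}

We recall the general upper bound, together with its usual proof.

\begin{theorem}[Chung \cite{chung}]\label{thm:chung}
Every $k$-graph has an $\e$-regular partition with at most $\Tw(O_k(\e^{-k-3}))$ parts.
\end{theorem}

\begin{proof}
Suppose a partition with $t$ parts is not $\e$-regular. Choose a witnessing box in each irregular cell, and refine the partition by the factors of these boxes. This gives at most $t2^{kt^{k-1}}$ parts. By Cauchy--Schwarz, it increases $|V|^{-k}\sum_C|C|d(C)^2$, summed over the cells, by at least $\e\cdot\e^k\cdot\e^2$. This quantity lies in $[0,1]$, so starting from the trivial partition we stop within $\e^{-k-3}$ steps.
\end{proof}

\subsection{Three classical facts}

The \emph{traces} of a set family $\calF$ on a set $S$ are the sets $F\cap S$ with $F\in\calF$. The family \emph{shatters} $S$ if it has $2^{|S|}$ traces on $S$.

\begin{fact}[Sauer \cite{sauer}, Shelah \cite{shelah}]\label{fact:sauer}
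A family that shatters no $d$-element set has at most $(s+1)^d$ traces on any set of size at most $s$.
\end{fact}

\begin{fact}[Vapnik--Chervonenkis \cite{VC}; see {\cite[Chapter 3]{DL}}]\label{fact:vc}
Let $\calF$ be a nonempty family of subsets of a finite set $I$, with at most $N$ traces on any set of size at most $s$. If $u_1,\ldots,u_s\in I$ are independent and uniform, then
$$
\E\max_{F\in\calF}\left|\frac{|\{i:u_i\in F\}|}{s}-\frac{|F|}{|I|}\right|\leq 3\sqrt{\frac{\ln (2N)}{s}}.
$$
\end{fact}

\begin{fact}[Erd\H{o}s \cite{erdos}]\label{fact:erdos}
Let $q,n\geq 1$ and $\gamma>0$. If $V$ is a sufficiently large finite set, then every subset of $V^q$ of size at least $\gamma|V|^q$ contains a product of $q$ pairwise disjoint $n$-element sets.
\end{fact}

Fact \ref{fact:erdos} is Erd\H{o}s's theorem applied on $q$ disjoint copies of $V$. It gives factors of size $qn$, which we shrink to make them disjoint.

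\subsection{Arrays and blowups}

An \emph{array} is a function $A:I_1\times\cdots\times I_k\to\{0,1\}$, where the \emph{sides} $I_1,\ldots,I_k$ are disjoint nonempty finite sets of \emph{indices}. The elements of $I_1$ are its \emph{rows}, and the elements of $I_2\times\cdots\times I_k$ are its \emph{columns}. A column $y$ \emph{separates} rows $a$ and $b$ if $A(a,y)\neq A(b,y)$. The \emph{distance} $\rho_A(a,b)$ is the fraction of columns that separate $a$ and $b$. A \emph{matrix} is an array with $|I_3|=\cdots=|I_k|=1$.

A \emph{blowup} of $A$ replaces each index by a nonempty set of copies, with entries inherited from $A$. In the \emph{$n$-blowup}, each index has $n$ copies. A $k$-graph $H$ \emph{realizes} $A$ if its vertex set can be identified with $I_1\cup\cdots\cup I_k$ so that $h$ agrees with $A$ on $I_1\times\cdots\times I_k$. Nothing is required of the other $k$-tuples.

\begin{definition}
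An array is \emph{persistent} if each of its blowups is realized by a member of $\calH$. For an integer $r\geq 1$, let $\pi(r)$ be the largest $m$ such that some persistent array has $m$ rows that are pairwise separated by a set of at most $r$ columns.
\end{definition}

Since $\calH$ is hereditary, persistence need only be checked on $n$-blowups, for arbitrarily large $n$. It is preserved by deleting indices, duplicating indices, and permuting the sides.

The next lemma is our substitute for the removal lemma. Given sides $I_1,\ldots,I_k$ and a $k$-graph $H$, choose an independent uniform vertex $v_i$ for each index $i$. We call $(i_1,\ldots,i_k)\mapsto h(v_{i_1},\ldots,v_{i_k})$ the \emph{sampled array}.

\begin{lemma}\label{lem:sample}
Fix the sides and $\gamma>0$. For every sufficiently large $H\in\calH$, the sampled array fails to be persistent with probability less than $\gamma$.
\end{lemma}

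\begin{proof}
Let $N$ be the number of arrays with these sides, and let $A$ be one that is not persistent. Choose $n$ so that no member of $\calH$ realizes the $n$-blowup of $A$. Suppose $H\in\calH$ is large and the sampled array equals $A$ with probability at least $\gamma/N$. By Fact \ref{fact:erdos}, there are disjoint $n$-element sets $W_i$, one for each index, such that every choice of $v_i\in W_i$ produces $A$. Their union induces a member of $\calH$ realizing the $n$-blowup of $A$, a contradiction. Now sum over $A$.
\end{proof}

In particular, persistent arrays exist, so $\pi$ is a nondecreasing function with $1\leq\pi(r)\leq 2^r$.

\section{VC-dimension and efficient partitions}

In this section we prove the upper bound in \eqref{eq:main}. We first show that rows which are far apart can be separated by few columns.

\begin{lemma}\label{lem:packing}
Suppose some matrix is not persistent. Then for all sufficiently small $\delta>0$, no persistent array has more than $\pi(\lceil\delta^{-3}\rceil^{k-1})$ rows at pairwise distance at least $\delta$.
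\end{lemma}

\begin{proof}
Fix a matrix that is not persistent, and let $d$ be its number of columns. Put $s=\lceil\delta^{-3}\rceil$ and $N=(s+1)^{2d}$. Take $\delta$ small enough that $\eta:=3\sqrt{\ln(2N)/s}$ is less than $\delta/k$.

Let $A$ be persistent, let $2\leq j\leq k$, and let $z$ consist of one index from each side other than $I_1$ and $I_j$. Write $F_{a,z}$ for the set of $u\in I_j$ such that the entry of $A$ at $a,u,z$ is $1$. The family $\{F_{a,z}:a\in I_1\}$ shatters no $d$-element set, since otherwise we could obtain the excluded matrix from $A$ by deleting indices, duplicating rows, and permuting sides. By Fact \ref{fact:sauer}, the family
$$
\calF_z=\{F_{a,z}\triangle F_{b,z}:a,b\in I_1\}
$$
has at most $N$ traces on any set of size at most $s$.

For each $2\leq j\leq k$, let $S_j$ be a list of $s$ uniform elements of $I_j$, with all choices independent. Let $\rho_j(a,b)$ be the fraction of columns in
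$$
S_2\times\cdots\times S_j\times I_{j+1}\times\cdots\times I_k,
$$
counted with multiplicity, that separate $a$ and $b$. Put $\rho_1=\rho_A$.

Condition on $S_2,\ldots,S_{j-1}$. Then $\rho_j(a,b)-\rho_{j-1}(a,b)$ is the average, over $z$ in $S_2\times\cdots\times S_{j-1}\times I_{j+1}\times\cdots\times I_k$, of the frequency of $F_{a,z}\triangle F_{b,z}$ in $S_j$ minus its frequency in $I_j$. The maximum of an average is at most the average of the maxima, so Fact \ref{fact:vc}, applied to each $\calF_z$, gives
$$
\E\max_{a,b}|\rho_j(a,b)-\rho_{j-1}(a,b)|\leq\eta.
$$
Summing over $j$, we find lists for which $|\rho_k(a,b)-\rho_A(a,b)|<\delta$ for all $a,b$. Any two rows at distance at least $\delta$ are then separated by a column in $S_2\times\cdots\times S_k$. There are at most $s^{k-1}$ such columns, so the lemma follows from the definition of $\pi$.
\end{proof}

\begin{proposition}\label{prop:upper}
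If some matrix is not persistent, then $M_{\calH}(\e)\leq\pi(\lceil\e^{-3k(k+2)}\rceil)$ for all sufficiently small $\e>0$.
\end{proposition}

\begin{proof}
Put $\delta=\e^{k+2}/(6k)$ and $m=\pi(\lceil\delta^{-3}\rceil^{k-1})$. For small $\e$ we have $m\leq \pi(\lceil\e^{-3k(k+2)}\rceil)$. Let $H=(V,E)\in\calH$ be sufficiently large. Define a pseudometric on $V$ by letting $\rho(x,x')$ be the fraction of $y\in V^{k-1}$ with $h(x,y)\neq h(x',y)$.

We claim that there is a set $S$ of at most $m$ vertices such that all but at most $\delta|V|$ vertices are within distance $2\delta$ of $S$. Suppose not. Revealing them one at a time, we see that $m+1$ independent uniform vertices are pairwise more than $2\delta$ apart with probability at least $\delta^m$.

Use these vertices for the rows of a sampled array whose other sides have size $t=\lceil 2k(m+1)^2/\delta^2\rceil$, and condition on them. The distance in the array between the rows given by $x$ and $x'$ is an average of indicator variables, one for each column, each with mean $\rho(x,x')$. Two of these variables are independent unless their columns share an index, so the average has variance at most $k/t$. By Chebyshev's inequality, with probability at least $1/2$ all these averages are within $\delta$ of their means. Hence, with probability at least $\delta^m/2$, the sampled array has $m+1$ rows at pairwise distance at least $\delta$. Such an array is not persistent, by Lemma \ref{lem:packing}. This contradicts Lemma \ref{lem:sample} and proves the claim.

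Assign each vertex to a nearest element of $S$. This defines a partition $\calP$ with at most $m$ parts, which we show is $\e$-regular. Choose $x\in V$ uniformly, and then choose $x'$ uniformly from the part containing $x$. Both vertices are uniform in $V$, so each has expected distance at most $3\delta$ from the element of $S$ to which they are assigned. Thus $\E\rho(x,x')\leq 6\delta$.

Take $k$ independent copies $(x_i,x_i')$ of this pair, and change $(x_1,\ldots,x_k)$ into $(x_1',\ldots,x_k')$ one coordinate at a time. By the symmetry of $h$, each step changes the value of $h$ with probability $\E\rho(x,x')$. The two tuples lie in the same cell, and given that cell they are independent and uniform in it. Therefore, summing over the cells $C$,
$$
\sum_C\frac{|C|}{|V|^k}\,2d(C)(1-d(C))=\Pr\big[h(x_1,\ldots,x_k)\neq h(x_1',\ldots,x_k')\big]\leq 6k\delta=\e^{k+2}.
$$
Since $2p(1-p)\geq\min\{p,1-p\}$, the cells with $\e^{k+1}<d(C)<1-\e^{k+1}$ have total size at most $\e|V|^k$. Every other cell is $\e$-regular. Indeed, if $d(C)\leq\e^{k+1}$, then every box of size at least $\e^k|C|$ inside $C$ has density in $[0,\e]$, and the case $d(C)\geq 1-\e^{k+1}$ is symmetric.
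\end{proof}

\section{A lower bound lemma}

This section isolates the only consequence of regularity needed for the lower bounds, and uses it to prove the left side of \eqref{eq:main}.

Given a partition $\calP$ of a $k$-graph $H=(V,E)$, let $g:V^k\to\{0,1\}$ equal $1$ on the cells of density at least $1/2$, and $0$ on the other cells. An \emph{error} is a tuple at which $g$ and $h$ differ. Note that $g(x,\cdot)=g(x',\cdot)$ whenever $x$ and $x'$ lie in the same part.

\begin{lemma}\label{lem:round}
Let $0<\e<1/2$ and let $\calP$ be $\e$-regular. Let $X\subseteq V$ and let $Y\subseteq V^{k-1}$ be a box. Suppose that $h(x,\cdot)$ is constant on $Y\cap Q$ for each $x\in X$ and each cell $Q\subseteq V^{k-1}$. Then $X\times Y$ contains at most $2\e|V|^k$ errors.
\end{lemma}

\begin{proof}
The irregular cells contain at most $\e|V|^k$ tuples. Let $C=P\times Q$ be a regular cell. By hypothesis, the errors in $C\cap(X\times Y)$ form a box $B=X'\times(Y\cap Q)$. If $B$ is nonempty, its density is $0$ or $1$ and differs from $d(C)$ by at least $1/2$. By regularity, some factor of $B$ has less than an $\e$ fraction of the corresponding factor of $C$, so $|B|<\e|C|$. Now sum over $C$.
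\end{proof}

\begin{proposition}\label{prop:lower}
For all $r\geq 1$ and $0<\e<1/2$, we have $M_{\calH}(\e)\geq(1-2(kr)^k\e)\,\pi(r)$.
\end{proposition}

\begin{proof}
Take a persistent array with $m=\pi(r)$ rows that are pairwise separated by a nonempty set $R$ of at most $r$ columns. After deleting unused indices, we have $|I_1|=m$ and $|I_j|\leq r$ for $j\geq 2$. Let $n$ be a multiple of every $|I_j|$, and replace each index in $I_j$ by $n/|I_j|$ copies. Let $H\in\calH$ realize this blowup, so that $|V|=kn$, and let $\calP$ be an $\e$-regular partition of $H$.

Let $X$ be the set of copies of rows. Each $c\in R$ becomes a box $Y_c$ of size at least $(n/r)^{k-1}$, on which $h(x,\cdot)$ is constant for every $x\in X$. By Lemma \ref{lem:round} and averaging, there is $y_c\in Y_c$ such that $X\times\{y_c\}$ contains at most $2k^kr^{k-1}\e n$ errors. Let $X'$ be the set of $x\in X$ for which no $(x,y_c)$ is an error. Then $|X'|\geq(1-2(kr)^k\e)n$.

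If $x,x'\in X'$ lie in the same part, then $h(x,y_c)=h(x',y_c)$ for all $c\in R$, so they are copies of the same row. Thus each part contains at most $n/m$ vertices of $X'$, and $|\calP|\geq(1-2(kr)^k\e)m$. Since $n$ can be arbitrarily large, we are done.
\end{proof}

\section{The jump from exponential to tower}

Proposition \ref{prop:upper} gives an exponential upper bound unless every matrix is persistent. We now prove a tower lower bound in that remaining case, using a sequence of error-correcting codes in which the words of one code are the coordinates of the next.

Let $\Omega_0$ be a single point. Given $\Omega_i$, put $w_i=|\Omega_i|$, and let $\Omega_{i+1}$ be a maximal set of functions $\Omega_i\to\{0,1\}$ any two of which differ at $w_i/16$ or more points. If $w_i\leq 16$ then $\Omega_{i+1}$ contains all the functions, so $w_0,\ldots,w_3$ are $1,2,4,16$.

In general, the Hamming balls of radius $w_i/16$ around the members of $\Omega_{i+1}$ cover the cube, by maximality. By Hoeffding's inequality, each ball contains a fraction at most $e^{-2(7/16)^2w_i}\leq 2^{-w_i/2}$ of the cube. Hence $w_{i+1}\geq 2^{w_i/2}$, and by induction
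\begin{equation}\label{eq:codes}
w_i\geq 4\Tw(i)\quad\text{for all }i\geq 3.
\end{equation}

\begin{proposition}\label{prop:tower}
Suppose every matrix is persistent. If $s\geq 3$ is an integer and $0<\e\leq(5000k^ks^2)^{-1}$, then $M_{\calH}(\e)\geq\Tw(s)$.
\end{proposition}

\begin{proof}
Form a matrix from $\Omega_0,\ldots,\Omega_s$ by putting the even-numbered sets in the first side and the odd-numbered sets in the second. The entry for $a\in\Omega_{i+1}$ and $b\in\Omega_i$ is $a(b)$, and all other entries are $0$.

Let $n$ be a multiple of $w_0\cdots w_s$. Blow up each $\Omega_i$ to a set $V_i$ of size $n$, giving each element $n/w_i$ copies, and write $\bar v$ for the element of which $v$ is a copy. Blow up each of the remaining $k-2$ sides to size $sn$, and let $Z$ be their product. Let $H\in\calH$ realize this blowup. Then $|V|\leq ksn$, and by the symmetry of $h$,
\begin{equation}\label{eq:layers}
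h(x,y,z)=\bar x(\bar y)\quad\text{for all }x\in V_{i+1},\ y\in V_i,\ z\in Z.
\end{equation}

Let $\calP$ be an $\e$-regular partition of $H$. We construct sets $Y_i\subseteq V_i$ for $0\leq i\leq s$ such that
\begin{enumerate}[(i)]
\item $|V_i\setminus Y_i|\leq n/50$, and
\item $\bar y=\bar y'$ whenever $y,y'\in Y_i$ lie in the same part of $\calP$.
\end{enumerate}

Take $Y_0=V_0$, and suppose $Y_i$ has been found for some $i<s$. By (ii) and \eqref{eq:layers}, Lemma \ref{lem:round} applies to the set $V_{i+1}$ and the box $Y_i\times Z$. Since $|Z|=(sn)^{k-2}$, there is $z\in Z$ such that $V_{i+1}\times Y_i\times\{z\}$ contains at most
$$
2\e k^k(sn)^2\leq (n/50)^2
$$
errors. Let $Y_{i+1}$ be the set of $x\in V_{i+1}$ such that $(x,y,z)$ is an error for at most $n/50$ vertices $y\in Y_i$. Then (i) holds for $i+1$.

To check (ii), let $x,x'\in Y_{i+1}$ lie in the same part. If $y\in V_i$ satisfies $h(x,y,z)\neq h(x',y,z)$, then one of these two tuples is an error. At most $2n/50$ such vertices $y$ lie in $Y_i$, and at most $n/50$ lie outside it. As $3/50<1/16$, equation \eqref{eq:layers} shows that $\bar x$ and $\bar x'$ differ at fewer than $w_i/16$ points. Hence $\bar x=\bar x'$, and the construction is complete.

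By (ii), each part contains at most $n/w_s$ vertices of $Y_s$. By (i) and \eqref{eq:codes}, we get $|\calP|\geq \frac{49}{50}w_s\geq\Tw(s)$. Since $n$ can be arbitrarily large, we are done.
\end{proof}

\section{The remaining jumps and the main theorem}

The two lower jumps are now inherited from the shatter function.

\begin{lemma}\label{lem:tri}
Exactly one of the following holds.
\begin{enumerate}[(a)]
\item $\pi(r)=2^r$ for all $r$.
\item There is $d$ such that $r+1\leq\pi(r)\leq(r+1)^d$ for all $r$.
\item $\pi$ is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi$ is bounded, then (c) holds, since $\pi$ is nondecreasing and integer-valued. Suppose $\pi$ is unbounded. For each $r$, some persistent array then has $r+1$ rows any two of which are separated by a column. As in Bondy's theorem \cite{bondy}, choose columns one at a time, each separating a pair of these rows not yet separated. Each choice increases the number of classes of unseparated rows, so $r$ columns suffice and $\pi(r)\geq r+1$.

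If (a) fails, then $\pi(d)<2^d$ for some $d$. So in a persistent array, the sets $\{y:A(a,y)=1\}$ shatter no set of $d$ columns. Fact \ref{fact:sauer} now gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\e$ be sufficiently small. If every matrix is persistent, then Proposition \ref{prop:tower} with $s=\lceil\e^{-1/3}\rceil$ and Theorem \ref{thm:chung} give
$$
\Tw(\e^{-1/3})\leq M_{\calH}(\e)\leq\Tw(\e^{-k-4}),
$$
which is (1).

Otherwise, Proposition \ref{prop:upper} and Proposition \ref{prop:lower} with $r=\lfloor\e^{-1/(k+1)}\rfloor$ give \eqref{eq:main}. In cases (a) and (b) of Lemma \ref{lem:tri}, this yields (2) and (3) respectively. In case (c), let $C$ be the eventual value of $\pi$. Then \eqref{eq:main} gives $C-1<M_{\calH}(\e)\leq C$, so $M_{\calH}(\e)=C$, which is (4).
\end{proof}

We finish with the finite determination statement from \cite{ST}. Here $k$-graphs are counted up to isomorphism.

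\begin{corollary}\label{cor:finite}
For each of the four classes in Theorem \ref{thm:main}, there are sequences $(\calF_n^-)$ and $(\calF_n^+)$ of finite sets of $k$-graphs such that $\calH$ is in that class if and only if it meets every $\calF_n^-$ and is disjoint from some $\calF_n^+$.
\end{corollary}

\begin{proof}
Consider the following conditions.
\begin{itemize}
\item[(T)] Every matrix is persistent.
\item[(E)] $\pi(r)\geq 2^r$ for all $r$.
\item[(P)] $\pi(r)\geq r+1$ for all $r$.
\end{itemize}
Each implies the next. By the proof above, the four classes are described by (T), by (E) without (T), by (P) without (E), and by the failure of (P). So it suffices to express each condition by saying that $\calH$ meets every set in a countable list of finite sets of $k$-graphs. We then take $\calF_n^+=\emptyset$ for the tower class, and let $\calF_n^-$ consist of all $n$-vertex $k$-graphs for the constant class.

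After deleting unused indices, the inequality $\pi(r)\geq m$ says that one of finitely many arrays is persistent. Thus each of (T), (E), and (P) is a countable conjunction of statements that some array in a given finite set $\mathcal A$ is persistent. By the pigeonhole principle, such a statement holds exactly when, for every $n$, the class $\calH$ meets the finite set of $k$-graphs that realize the $n$-blowup of a member of $\mathcal A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFZ} N. Alon, J. Fox, and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. (2019), Paper No. 3.

\bibitem{bondy} J. A. Bondy, \emph{Induced subsets}, J. Combin. Theory Ser. B \textbf{12} (1972), 201--202.

\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Definable regularity lemmas for NIP hypergraphs}, Q. J. Math. \textbf{72} (2021), 1401--1433.

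\bibitem{CT} A. Chernikov and H. Towsner, \emph{Higher-arity PAC learning, VC dimension and packing lemma}, arXiv:2510.02420.

\bibitem{chung} F. R. K. Chung, \emph{Regularity lemmas for hypergraphs and quasi-randomness}, Random Structures Algorithms \textbf{2} (1991), 241--252.

\bibitem{CF} D. Conlon and J. Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. \textbf{22} (2012), 1191--1256.

\bibitem{CM} L. N. Coregliano and M. Malliaris, \emph{A packing lemma for VCN$_k$-dimension and learning high-dimensional data}, arXiv:2505.15688.

\bibitem{DL} L. Devroye and G. Lugosi, \emph{Combinatorial Methods in Density Estimation}, Springer, 2001.

\bibitem{erdos} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FL} J. Fox and L. M. Lov\'asz, \emph{A tight lower bound for Szemer\'edi's regularity lemma}, Combinatorica \textbf{37} (2017), 911--951.

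\bibitem{FPS} J. Fox, J. Pach, and A. Suk, \emph{Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension}, Discrete Comput. Geom. \textbf{61} (2019), 809--829.

\bibitem{GSW} L. Gishboliner, A. Shapira, and Y. Wigderson, \emph{Is it easy to regularize a hypergraph with easy links?}, arXiv:2506.15582.

\bibitem{gowers} W. T. Gowers, \emph{Lower bounds of tower type for Szemer\'edi's uniformity lemma}, Geom. Funct. Anal. \textbf{7} (1997), 322--337.

\bibitem{HT} J. Haviland and A. Thomason, \emph{Pseudo-random hypergraphs}, Discrete Math. \textbf{75} (1989), 255--278.

\bibitem{LM} R. Livni and Y. Mansour, \emph{Graph-based discriminators: sample complexity and expressiveness}, NeurIPS 2019; arXiv:1906.00264.

\bibitem{LS} L. Lov\'asz and B. Szegedy, \emph{Regularity partitions and the topology of graphons}, in An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21}, 2010, 415--446.

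\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{A short proof of Gowers' lower bound for the regularity lemma}, Combinatorica \textbf{36} (2016), 187--194.

\bibitem{RS} V. R\"odl and M. Schacht, \emph{Generalizations of the removal lemma}, Combinatorica \textbf{29} (2009), 467--501.

\bibitem{sauer} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{ST} H. Sheats and C. Terry, \emph{On the growth of weak regular partitions in $k$-uniform hypergraphs}, arXiv:2611.01203.

\bibitem{shelah} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem{part1} C. Terry, \emph{Growth of regular partitions 1: improved bounds for small slicewise VC-dimension}, arXiv:2404.01274.

\bibitem{part2} C. Terry, \emph{Growth of regular partitions 2: weak regularity}, arXiv:2404.01293.

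\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
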